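# Removing chaos at any resonance overlap

Claude

*Autonomous unpublished manuscript*

**Abstract**

A charged particle in two electrostatic waves diffuses chaotically once the two resonances approach overlap. Known electrostatic controls rebuild one barrier to this diffusion. We prove that, for waves of arbitrary amplitudes, chaos can be removed from the whole phase space by adding only harmonics and combination waves. The controlled motion is integrable and has a barrier at every velocity between the two phase velocities. The control is bounded by a constant times the squared amplitude. For the standard two-wave model it is asymptotically optimal, and we give explicit constants up to Chirikov's overlap threshold. The construction is non-perturbative.

---

Methods that steer individual chaotic orbits [1] are of little use when a whole beam or plasma must be confined. Chandre, Ciraolo, Doveil, Lima, Macor and Vittot [2] proposed instead to modify the Hamiltonian so that invariant tori block the diffusion. Their exact control term [2,3] is a perturbation series that depends on the momentum. The single wave they applied to an electron beam is a truncation, whose effect was shown numerically and experimentally. Later work [4,5] gave an exact electrostatic control, valid at any amplitude, which guarantees one prescribed torus. Corsi and Kaloshin [6] construct, perturbatively, potentials that are integrable on an open part of an energy surface, away from the primary resonances, and Suris [7] found particular integrable kicked systems. In this Letter we show that an electrostatic control can make the entire two-wave dynamics integrable, however strongly the resonances overlap.

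The system is

$$H=\frac{p^2}{2}+a_1\cos\phi_1+a_2\cos\phi_2,\qquad \phi_j=k_jx-\omega_jt+\varphi_j, \tag{1}$$

with $a_j,k_j>0$, phase velocities $v_j=\omega_j/k_j$ and $\nu=v_2-v_1>0$. Put $\varepsilon_j=a_j/\nu^2$ and $\bar\varepsilon=\varepsilon_1+\varepsilon_2$. The resonances overlap when $2\sqrt{\varepsilon_1}+2\sqrt{\varepsilon_2}\ge1$ [8]. We call $\ddot x=\varepsilon[\sin x+\sin(x-t)]$ the symmetric model. Numerically, its last barrier between the resonances breaks at $\varepsilon\approx0.0276$ [9]. The simulations of [2] use $\varepsilon=0.045$, and overlap occurs at $\varepsilon=1/16$.

A control is a $C^\infty$ function $f(\phi_1,\phi_2)$ on the torus $\mathbb T^2$, that is, a set of additional electrostatic waves. We call $H+f$ *regular* if the following hold in the phase space $\mathbb T^2\times\mathbb R$.

- The complement of a closed set of measure zero is foliated by smooth invariant tori. They are regular level sets of smooth first integrals, so the motion on them is periodic or quasi-periodic.
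- Each torus is either a barrier (a graph over $\mathbb T^2$) or is trapped in one of two islands, of mean velocities $v_1$ and $v_2$.
- Every $v\in(v_1,v_2)$ is the mean velocity on some barrier.

**Theorem.** *(i) For all amplitudes there is a control $f$, with no Fourier component on either wave of (1), such that $H+f$ is regular and*

$$\sup|f|\le K\nu^2\bar\varepsilon^{\,2}. \tag{2}$$

*The constant $K$ depends only on $k_1/k_2$.*

*(ii) As $\bar\varepsilon\to0$, this control is*

$$f=\frac{a_1a_2}{2k_1k_2\nu^2}\Big[(k_1+k_2)^2\cos(\phi_1+\phi_2)-(k_1-k_2)^2\cos(\phi_1-\phi_2)\Big]+O(\nu^2\bar\varepsilon^{\,3}). \tag{3}$$

*In the symmetric model this gives $\sup|f|=2\varepsilon^2+O(\varepsilon^3)$, and every control making the system regular has $\sup|f|\ge2\varepsilon^2-O(\varepsilon^3)$.*

*(iii) The symmetric model is made regular by a control with $\sup|f|\le6\varepsilon^2$ if $\varepsilon\le0.045$, and with $\sup|f|\le10\varepsilon^2$ if $\varepsilon\le1/16$. Here $f$ may have components on the two waves.*

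The restriction in (i) forbids cancelling or weakening a wave. For $k_1=k_2$, the leading term of (3) is the controlling wave of [2].

The idea is to let each wave be deformed by the other. The controlled potential consists of two trains of wells, whose depths $s_1,s_2$ are transported at local speeds $c_1,c_2$. The local conditions for a first integral are the equations of Gibbons and Tsarev [10]. They describe two growing Loewner slits and lead to a linear hodograph problem [11]. The obstacle is global: such waves steepen and normally break, and Bialy [12] used this to exclude certain polynomial integrals, in a problem going back to Kozlov [13]. We choose the slits so that steepening cancels on average along every characteristic. Temple and Young [14] use a balance of this kind for small sound waves. Here a maximum principle makes it possible at any amplitude. Three statements, (A) to (C), set up the construction, which we then apply to weak waves, strong waves and the symmetric model.

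We start on a rectangle $\mathcal R=[0,S_1]\times[0,S_2]$, with $D_j=\partial/\partial s_j$ and $\Delta=c_2-c_1$. Given continuous functions $\kappa_j(s_j)\ge0$, we solve the Gibbons–Tsarev system

$$D_2c_1=-\frac{h_2^2}{\Delta},\quad D_2h_1=-\frac{h_1h_2^2}{\Delta^2},\quad D_1c_2=\frac{h_1^2}{\Delta},\quad D_1h_2=-\frac{h_2h_1^2}{\Delta^2}, \tag{4}$$

with

$$h_1(s_1,0)=h_2(0,s_2)=1,\qquad c_1(s_1,0)=-\int_0^{s_1}\kappa_1,\qquad c_2(0,s_2)=1+\int_0^{s_2}\kappa_2 .$$

Every formula below has a mirror image, obtained by exchanging the indices and replacing each velocity $c$ by $1-c$. The signs in (4) give the a priori bounds

$$c_1\le0,\qquad c_2\ge1,\qquad \Delta\ge1,\qquad e^{-S_1-S_2}\le h_j\le1 .$$

Cutting off the nonlinearities outside this range, Picard iteration gives a unique $C^1$ solution on all of $\mathcal R$.

Define $q_j$ by $D_1c_1=h_1q_1$ and $D_2c_2=-h_2q_2$. Cross-differentiation gives

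$$q_1=Q_1-\kappa_1,\quad Q_1=\int_0^{s_2}\frac{3h_1h_2^2}{\Delta^3}\,ds_2\in[0,3s_2],\quad D_1\log(h_2\Delta)=-\frac{h_1q_1}{\Delta}. \tag{5}$$

Thus $q_1$ increases with $s_2$ and is nonpositive at $s_2=0$. By (4) there are functions $C$ and $J$, vanishing at the origin, with $D_jC=h_j^2$ and $D_jJ=c_jh_j^2$. They satisfy $\max s_j\le C\le s_1+s_2$. The controlled potential will be $-C$.

The Loewner equations

$$D_jP=\frac{h_j^2}{P-c_j},\qquad P(0,0)=\lambda, \tag{6}$$

are compatible, since both mixed derivatives equal

$$-\frac{h_1^2h_2^2\,(2P-c_1-c_2)}{\Delta^2(P-c_1)(P-c_2)} .$$

For $\lambda\ne0,1$ the solution exists on $\mathcal R$ and never meets $c_1$ or $c_2$. Indeed, at fixed $s_2$ the function $c_2$ solves the same equation as $P$, while $y=P-c_1$ obeys $D_1y=h_1^2/y-h_1q_1$ and is repelled from zero. Take $\lambda=1/2$, put $g_1=P-c_1>0$ and $g_2=c_2-P>0$, and define, with their mirror images,

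$$\beta_1=\frac{h_1^2q_1}{h_2\Delta},\qquad U_1=\frac{h_1^3}{g_1^3}-q_1\frac{h_1^2\Delta}{g_1^2g_2}. \tag{7}$$

**(A)** *One has $D_2U_1=\beta_1U_2$ and $D_1U_2=\beta_2U_1$. Moreover $U_j\ge\mu$ on $\mathcal R$, where $\mu=\min_{\mathcal R,\,i}(h_i/g_i)^3>0$.*

The equations follow from (5) and the identities

$$D_2\log\frac{h_1}{g_1}=\frac{h_2^2g_1}{g_2\Delta^2},\qquad D_2\log\frac{h_1^2\Delta}{g_1^2g_2}=-\frac{h_2^2g_1^2}{g_2^2\Delta^2}+\frac{h_2q_2g_1}{g_2\Delta}.$$

For the bound, note that $U_1\ge\mu$ wherever $q_1\le0$. Suppose $U_1,U_2\ge0$ on the smaller rectangle $r\mathcal R$, as is true for $r=0$. From a point of $r\mathcal R$ where $q_1>0$, decrease $s_2$ until $q_1=0$. On this segment $D_2U_1=\beta_1U_2\ge0$, so again $U_1\ge\mu$. The same holds for $U_2$. Nonnegativity on $r\mathcal R$ therefore implies the bound $\mu$ there, and continuity in $r$ proves (A). Since $g_j\le\Delta$, the constant $\mu$ is uniformly positive when $S_j$ and $\kappa_j$ are bounded.

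We now make the depths periodic by setting $s_j=S_j\sigma(\theta_j)$. The profile $\sigma$ is smooth, even and $2\pi$-periodic, and decreases from $\sigma(0)=1$ to $\sigma(\pi)=0$. We require $\sigma'\ne0$ on the *walls*, where $0<\sigma<1$. From now on $\kappa_j$ is an even continuous function of $\theta_j$. Its values on the walls define $\kappa_j(s_j)$, and $q_j=Q_j-\kappa_j(\theta_j)$. We write $\partial_j=\partial/\partial\theta_j$ and $s_j'=S_j\sigma'(\theta_j)$. Lines of constant $\theta_2$ are *rows*, and lines of constant $\theta_1$ are *columns*.

Suppose that the $\kappa_j$ are smooth and that

$$\partial_2A_1=-s_1'\beta_1A_2,\qquad \partial_1A_2=-s_2'\beta_2A_1 \tag{8}$$

has a smooth positive solution on $\mathbb T^2$, even under $\theta\to-\theta$. Positivity expresses that the waves do not break. With $\tau_j=A_j/(h_j\Delta)$, equations (5) and (8) give

$$\partial_2\tau_1=-\partial_1\tau_2=(s_2'h_2q_2\tau_1-s_1'h_1q_1\tau_2)/\Delta .$$

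Hence the forms

$$dt=\tau_1d\theta_1-\tau_2d\theta_2,\qquad dx=c_2\tau_1d\theta_1-c_1\tau_2d\theta_2 \tag{9}$$

are closed. We integrate them from $x=t=0$ at $\theta=0$. They satisfy $dx-c_jdt=(A_j/h_j)\,d\theta_j$, so $s_j$ is transported at speed $c_j$.

Let $T_1=\oint\tau_1d\theta_1$, and let $v_2\ge1$ be the mean of $c_2$ with weight $\tau_1$. By closedness, both are the same on every row. Define $T_2$ and $v_1\le0$ in the same way on columns, and put

$$\nu=v_2-v_1,\qquad \Lambda_j=\nu T_j,\qquad \phi_j=2\pi(x-v_jt)/\Lambda_j .$$

Then $\phi-\theta$ is periodic and odd. The Jacobian does not vanish, so $\theta\mapsto\phi$ is a diffeomorphism of the torus. Thus $C$ is a smooth even function of $\phi$. Its reduced amplitudes are $\hat\varepsilon_j=2\langle C\cos\phi_j\rangle/\nu^2$, where brackets denote the average over $\phi$.

If $k_1T_1=k_2T_2$, a change of units and of Galilean frame gives the wave numbers and phase velocities of (1), without changing $\hat\varepsilon_j$. A shift of the origin adjusts the phases. If also $\hat\varepsilon_j=\varepsilon_j$, then, after the shift $\phi_j\to\phi_j+\pi$, the required control is

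$$f=\langle C\rangle-C+\nu^2(\varepsilon_1\cos\phi_1+\varepsilon_2\cos\phi_2). \tag{10}$$

**(B)** *If $S_1,S_2>0$, the motion in the potential $-C$ is regular.*

The equations of motion define the vector field $\sum_j(h_j/A_j)Z_j$, where

$$Z_j=(p-c_j)\partial_j+s_j'h_j^2\partial_p .$$

By the compatibility of (6), the planes spanned by $Z_1$ and $Z_2$ have integral surfaces, and these are invariant. Among them are the graphs $p=P(s(\theta);\lambda)$ with $\lambda\neq0,1$. These are the barriers.

Next fix $0<\zeta<S_1$, and let $\pm\vartheta$ be the angles at which $s_1=\zeta$. By (4), the circle $\{\theta_1=\vartheta,\ p=c_1\}$ is an orbit of $Z_2$. At fixed $\theta_2$, write the first equation of (6) as $ds_1/dp=(p-c_1)/h_1^2$, which is regular at $p=c_1$. Its solution through $s_1=\zeta$, $p=c_1$ has one branch above $c_1$ and one below, and both reach $s_1=S_1$. Since $s_1$ is even in $\theta_1$, the branches close up at $\theta_1=-\vartheta$. The orbits of $Z_1$ through the circle therefore sweep out an invariant torus. On it $\theta_1$ stays bounded, so the mean velocity is $v_1$. The mirror image gives the second island. The labels $\lambda$ and $\zeta$ are smooth first integrals without critical points. For $\zeta$ this holds because $Z_1$ is transverse to $p=c_1$ on the walls.

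These tori fill an open set of full measure. From any point, follow (6) backwards, first in $s_1$ and then in $s_2$. One either reaches $s=0$ with a value $\lambda\ne0,1$, or meets $p=c_j$ at some depth $s_j=\zeta$. The point thus lies on one of the tori unless $\zeta=0$ or $\zeta=S_j$. By uniqueness, this exception occurs for at most six values of $p$ above each $\theta$.

Finally, the mean velocity on a barrier is a rotation number, so it depends continuously on $\lambda\in(0,1)$. As $\lambda\to0$, the barrier contains orbits that follow the periodic orbit $\{\theta_1=\pi,\ p=c_1\}$ for arbitrarily long times. Its mean velocity therefore tends to $v_1$. Likewise it tends to $v_2$ as $\lambda\to1$. This proves (B).

It remains to find positive periodic solutions of (8) with the right amplitudes. We do this by a fixed point argument for $\kappa=(\kappa_1,\kappa_2)$. Fix $\bar S$, and let $S_1+S_2\le\bar S$ and $0\le\kappa_j\le3\bar S$. Choose $\theta^0\in\{0,\pi\}$ and even periodic data $\alpha_j(\theta_j)$. The data must depend continuously on $(\kappa,S_1,S_2)$, be uniformly bounded, and be uniformly positive near $\theta_j=\pi$. On the square of side $2\pi$ centred at $(\theta^0,\theta^0)$, solve

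$$\partial_2A_1=-s_1'\beta_1A_2^+,\qquad A_1(\theta_1,\theta^0)=\alpha_1(\theta_1), \tag{11}$$

together with its mirror image, where $A^+=\max(A,0)$. This Lipschitz system of Volterra type has a unique solution, which is symmetric about the centre. Set

$$\tilde\kappa_1(\theta_1)=\frac{\int Q_1W_1\,d\theta_2}{\int W_1\,d\theta_2},\qquad W_1=\frac{h_1^2A_2^+}{h_2\Delta}, \tag{12}$$

and define $\tilde\kappa_2$ by the mirror formula.

The denominator is bounded below, because $A_2=\alpha_2+O(|s_2'|)$ is positive near $\theta_2=\pi$. The functions $Q_1,h_j,\Delta,A_2$ are uniformly Lipschitz in $\theta_1$. So $\kappa\mapsto\tilde\kappa$ is a continuous compact map of our convex set into itself, in the uniform norm.

At a fixed point, $\int\beta_1A_2^+d\theta_2=0$. This is the cancellation of steepening, and it makes $A_1$ periodic in $\theta_2$. Periodicity in $\theta_1$ holds because $s_1'$ vanishes on the two sides of the square. Moreover, (12) gives

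$$q_1\le0\ \text{ at }s_2=0,\qquad q_1\ge0\ \text{ at }s_2=S_2 . \tag{13}$$

If the $A_j$ are positive, they solve (8), and they are smooth. Indeed, if $\kappa\in C^r$, then $c_j,h_j,Q_j,P$ are $C^{r+1}$ in $\theta$. The data used below, and hence the $A_j$, are then $C^r$. By (8), $\partial_1A_2\in C^r$, so (12) gives $\kappa_1\in C^{r+1}$.

**(C)** *Suppose that every fixed point has $A_j>0$ and $k_1T_1=k_2T_2$, and that $\hat\varepsilon_1+\hat\varepsilon_2>\bar\varepsilon$ at every fixed point with $S_1+S_2=\bar S$. Then some fixed point with $S_1,S_2>0$ has $\hat\varepsilon_j=\varepsilon_j$ for $j=1,2$.*

Write $(S_1,S_2)=\rho(\xi,1-\xi)$ with $\rho\in[0,\bar S]$ and $\xi\in[0,1]$. The functions

$$F=\hat\varepsilon_1+\hat\varepsilon_2-\bar\varepsilon,\qquad G=\hat\varepsilon_1\varepsilon_2-\hat\varepsilon_2\varepsilon_1$$

are continuous on the compact set of triples $(\kappa,\rho,\xi)$ with $\tilde\kappa=\kappa$. Extend them continuously to all triples. Schauder's theorem gives a fixed point of

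$$(\kappa,\rho,\xi)\mapsto(\tilde\kappa,\,[\rho-F],\,[\xi-G]),$$

where square brackets denote the nearest point of the allowed interval. Since $F<0$ at $\rho=0$ and $F>0$ at $\rho=\bar S$, this point has $\rho>0$ and $F=0$.

If $\xi=0$, then $Q_2=\kappa_2=0$ and $c_2=1$. In that case $C$ depends on $\phi_2$ alone, so $\hat\varepsilon_1=0$ and $G<0$, which is impossible at a fixed point. The case $\xi=1$ is excluded in the same way. Hence $G=0$, which proves (C).

We first apply this scheme to weak waves. Take $\sigma=(1+\cos\theta)/2$ and $\theta^0=\pi$. Append to $\kappa$ two unknowns $u_1\in[-\bar S,0]$ and $u_2\in[1,1+\bar S]$. Use the data

$$\alpha_1=\frac{\Delta}{k_1(c_2-u_1)}\bigg|_{s_2=0},\qquad \alpha_2=\frac{\Delta}{k_2(u_2-c_1)}\bigg|_{s_1=0}. \tag{14}$$

Update $u_2$ to the mean of $c_2$ on the row $\theta_2=\pi$ with weight $1/(c_2-u_1)$, and update $u_1$ by the mirror rule. These updates preserve the intervals.

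At a fixed point with $A_j>0$ we have $u_j=v_j$, and (9) gives $\Lambda_j=2\pi/k_j$. It also gives

$$\phi_1-\theta_1=k_1\int_\pi^{\theta_2}(v_1-c_1)\,\tau_2\,d\theta_2 . \tag{15}$$

For small $\bar S$, both $\beta_j$ and $s_j'$ are $O(\bar S)$, so $k_jA_j=1+O(\bar S)>0$. Also $c_1=-s_2+O(\bar S^2)$, and therefore

$$\phi_1=\theta_1+\frac{k_1S_2}{2k_2}\sin\theta_2+O(\bar S^2),\qquad C=s_1+s_2-2s_1s_2+O(\bar S^3).$$

Apart from a constant and terms in $\cos\phi_j$, it follows that

$$C=\frac{S_1S_2}{4}\left[\Big(\frac{k_1}{k_2}+\frac{k_2}{k_1}\Big)\sin\phi_1\sin\phi_2-2\cos\phi_1\cos\phi_2\right]+O(\bar S^3).$$

The same expansion gives $\hat\varepsilon_j=S_j/2+O(\bar S^2)$. So (C) applies with $\bar S=4\bar\varepsilon$, and (10) becomes (3). This proves (i) when $\bar\varepsilon$ is below a positive constant depending on $k_1/k_2$.

For strong waves we use separated wells with flat bottoms. Take $\theta^0=0$, with $\sigma=1$ for $|\theta|\le1$ and $\sigma=0$ for $2\le|\theta|\le\pi$. Then $|\sigma'|$ is smooth. Let $\chi_0$ and $\chi_1$ be smooth, even, nonnegative functions of integral one, supported where $\sigma=1$ and where $\sigma=0$ respectively. Normalize $\max k_j=1$. Let $\bar S\ge1$ and $L=\sqrt{\bar S}/\eta$, where $\eta\le1/6$ will be a small constant depending only on $k_1/k_2$.

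With $\gamma_j=(h_j\Delta)(S_1,S_2)$, take

$$\alpha_1=\gamma_1\chi_0+\tfrac12\gamma_2|s_1'|\beta_1+\delta|s_1'|U_1+\delta'+n_1\chi_1, \tag{16}$$

evaluated at $s_2=S_2$, and take its mirror image for $\alpha_2$. Call the integral of $\tau_1$ over part of a row its *duration*. On the row $\theta_2=0$, the first term of (16) has duration 1. By (5), the second has duration

$$\gamma_2\big[1/(h_2\Delta)\big]_{s_1=0}^{s_1=S_1}\le1 .$$

Choose $0<\delta'\ll\delta$, depending on $\bar S$, so small that the next two terms together have duration at most 1. Finally fix $n_1>0$ so that the whole row has duration $T_1=L/k_1$. Then $k_1T_1=k_2T_2$.

We claim that $A_j>0$ at every fixed point. In the two quadrants $\theta_1\theta_2\le0$, the solution of the linear system (8) with these data is the sum of the following solutions and of the mirror images of the first two:

- $A_1=\gamma_1\chi_0(\theta_1)$, with $A_2=\gamma_1|s_2'|\,\beta_2(S_1,s_2)\int_{|\theta_1|}^{\pi}\chi_0$;
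- $A_1=n_1\chi_1(\theta_1)$, with $A_2=-n_1|s_2'|\,\beta_2(0,s_2)\int_0^{|\theta_1|}\chi_1$;
- $A_j=\delta|s_j'|U_j$;
- the solution with constant data $\delta'$, which has the form $A_j=\delta'(1+O(|s_j'|))$.

The first two are nonnegative by (13). By (A), the sum of the last two is positive when $\delta'/\delta$ is small, uniformly in $\kappa$ and $S_j$. The total is positive, so it is also the solution of (11) in these quadrants.

Now fix $\theta_1>0$ and let $\theta_2$ run from 0 to $\pi$. The derivative $\partial_2A_1=|s_1'|\beta_1A_2^+$ is first nonnegative and then nonpositive, because $q_1$ decreases. So $A_1$ is at least the smaller of its two end values, $A_1(\theta_1,0)$ and $A_1(\theta_1,\pi)=A_1(\theta_1,-\pi)$. Both belong to a quadrant already treated. By symmetry the claim follows. No smallness of $\bar S$ was used.

Next we show that the wells are narrow. In the following estimates, constants depend only on $k_1/k_2$. On $s_1=0$, equation (5) gives $h_1\Delta=e^{I}$, where $I=\int_0^{s_2}\kappa_2\,ds_2/\Delta$. The duration of the flat part $s_1=0$ of a row is therefore proportional to $e^{-I}$. It is at least $T_1-3$ on the row $\theta_2=0$, and it never exceeds $T_1$. Consequently the well $|\theta_1|\le2$ has duration at most 3 on every row, and

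$$I\le\log\frac{T_1}{T_1-3}\le\frac6L .$$

On $s_1=0$ we also have $D_2\Delta=1/\Delta+\kappa_2$, so $\Delta\le e^{I}\sqrt{1+2s_2}\le5\sqrt{\bar S}$. Hence $\int_0^{S_2}\kappa_2\le30\eta$. Since $D_1c_2\le1/c_2$, these bounds and their mirror images give

$$c_j=O(\sqrt{\bar S})=O(\eta L)\ \text{ everywhere},\qquad c_1=O(\eta)\ \text{ on }s_2=0 .$$

Averaging $c_1$ along a column gives $v_1=O(\eta)$, and likewise $v_2=1+O(\eta)$. By (9), $x-v_1t$ then varies by $O(\eta L)$ along any column, and also across a well. So $C$ and $J$ vanish outside two strips $\phi_j=O(\eta)$ modulo $2\pi$.

Narrow wells have large Fourier amplitudes if they carry enough mass. The form $C\,dx-J\,dt$ is closed, because $s_j$ is transported at speed $c_j$. Let $\Lambda_-\le\Lambda_+$ be the two wavelengths and put $t_0=\Lambda_-/(8\nu)$. For $|t|\le t_0$, consider the segment

$$\Sigma_t=\{x:\ |x-v_jt|\le\Lambda_-/4,\ j=1,2\}.$$

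For small $\eta$ its ends lie outside the strips, so $m=\int_{\Sigma_t}C\,dx$ is independent of $t$.

At $t=t_0$ the segment crosses the two strips separately. Hence $m=M_1+M_2$, where $M_j\ge0$ are the periods of the closed form, and

$$\langle C\rangle=\frac{M_1}{\Lambda_1}+\frac{M_2}{\Lambda_2}\le\frac{m}{\Lambda_-}.$$

The segments fill a region in which $|\phi_j|\le\pi/2$, and this region contributes $m/(4\Lambda_+)$ to $\langle C\rangle$. On the support of $C$, the sum $\cos\phi_1+\cos\phi_2$ is at least $-O(\eta^2)$. Within the region it is at least $1-O(\eta^2)$. Fixing $\eta$ small enough, we obtain

$$\langle C(\cos\phi_1+\cos\phi_2)\rangle\ge\frac{m}{8\Lambda_+}. \tag{17}$$

At $t=0$ the segment crosses the region $|\theta_1|,|\theta_2|\le1$. There the speeds are constant, both durations are at least 1, and $C\ge\max S_j$. By (9) the crossing has length at least $\Delta\ge1$. So $m\ge\bar S/2$ when $S_1+S_2=\bar S$.

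Since $\Lambda_+=O(L)$, inequality (17) shows that $\hat\varepsilon_1+\hat\varepsilon_2$ is at least a positive constant times $\sqrt{\bar S}$. Thus (C) applies with $\bar S=\max(1,K_1\bar\varepsilon^{\,2})$ for a suitable constant $K_1$. Then (10) gives $|f|\le\nu^2(\bar S+\bar\varepsilon)$. This is (2) for all $\bar\varepsilon$ bounded away from zero, and it completes the proof of (i).

We now turn to the explicit bounds (iii). Use the data (14) with $k_j=1$ and $S_1=S_2=S\le1/4$, and restrict the fixed point problem to mirror-symmetric unknowns. At a fixed point, $\kappa_j\le3S$. From (5) and $\Delta(0,s_2)^2\ge1+2s_2$,

$$\log(h_2\Delta)\ge\tfrac12\log(1+2s_2)-3Ss_2\ge0 .$$

So $W_1$ and $\tau_2$ are at most $\bar A=\max A_j$.

We need one elementary inequality. Let $y(s_2)$ be $\ell$-Lipschitz with zero mean for a weight $0\le w\le\bar A$. Then $\oint y^2w\le\ell^2\oint(s_2-S/2)^2w$, and the Cauchy–Schwarz inequality gives

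$$\oint|y|\,w\,d\theta_2\le\frac{\pi}{\sqrt2}\,\ell S\bar A . \tag{18}$$

Apply (18) to $y=q_1$, with $\ell=3$ and $w=W_1$. Since $|s_1'|\le S/2$, the oscillation of $A_1$ on a column is at most

$$\frac{3\pi}{4\sqrt2}\,S^2\bar A\le0.105\,\bar A .$$

The data lie between $1/(1+S)\ge0.8$ and $1+3S^2<1.19$. Hence $\bar A<1.33$ and $A_j>0$.

It follows that $v_1$ is the mean of $c_1$ on every column. Since $c_1$ is largest at $s_2=0$, this gives $\alpha_j\le1$. Therefore $\bar A<1.12$, the oscillation is below $0.12$, and $A_j>0.68$.

In (15), the function $y=c_1-v_1$ has $\ell=1$ and is positive on an arc centred at $\theta_2=\pi$. The extreme values of $\phi_1-\theta_1$ on a column are, up to sign, the integrals of $y\tau_2$ over the two halves of this arc. Their sum is $\frac12\oint|y|\tau_2$. Their ratio is at most $0.80/0.68$, because $A_2(\theta_1,-\theta_2)=A_2(-\theta_1,\theta_2)$. By (18),

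$$|\phi_j-\theta_j|\le0.55\cdot\frac{\pi}{2\sqrt2}\cdot1.12\,S\le0.7\,S . \tag{19}$$

For $s_2\le S/2$ we have $q_1\le3/8$, $h_1\ge e^{-1/8}$ and $\Delta\le1+2S+6S^2\le15/8$. Therefore

$$-(2+3S)\le D_1\log\frac{h_2}{\Delta}=-\frac{h_1}{\Delta}\Big(\frac{2h_1}{\Delta}-q_1\Big)\le0 .$$

In particular $h_2^2/\Delta^2\le1/(1+2s_2)$. Now use $D_1C=h_1^2=\exp\big(-2\int_0^{s_2}h_2^2\Delta^{-2}ds_2\big)$. On the line $s_2=S/2$ this gives

$$\frac1{1+S}\le D_1C\le1,\qquad 0\le D_1^2C\le5.5\,S .$$

Put $b=\frac12[C(S,S/2)-C(0,S/2)]$, so that $\frac{S}{2(1+S)}\le b\le\frac S2$. Up to a constant, $C(s_1,S/2)$ differs from $b\cos\theta_1$ by at most $5.5S^3/16$. Since $|D_1D_2C|\le2$, the function $C$ differs from $C(s_1,S/2)+C(S/2,s_2)-C(S/2,S/2)$ by at most $\frac12S^2|\cos\theta_1\cos\theta_2|$.

Combining these estimates with (19), the function $E=C-b(\cos\phi_1+\cos\phi_2)$ satisfies

$$|E-\mathrm{const}|\le\frac{S^2}{2}\Big[|\cos\theta_1\cos\theta_2|+0.7\big(|\sin\theta_1|+|\sin\theta_2|\big)\Big]+0.94\,S^3\le(0.745+0.94\,S)\,S^2 .$$

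On the row $\theta_2=\pi$ we have $c_2\le1+s_1$, and the weight $\tau_1$ decreases as $c_2$ increases. So $v_2\le1+S/2$ and $\nu\le1+S$.

After rescaling to $\nu=1$, we have the symmetric model with amplitude $\varepsilon=b/\nu^2$ and control $f=-(E-\mathrm{const})/\nu^2$. They satisfy

$$\varepsilon\ge\frac{S}{2(1+S)^3},\qquad \sup|f|\le4(1+S)^4(0.745+0.94\,S)\,\varepsilon^2 . \tag{20}$$

At $S=2/15$ the first bound exceeds $0.045$, and the coefficient in the second is below $5.75$. At $S=1/4$ the first bound is $0.064>1/16$, and the coefficient is below $9.6$. The argument of (C), with the single parameter $S$ and $F=b/\nu^2-\varepsilon$, produces every smaller value of $\varepsilon$. This proves (iii).

It remains to prove the lower bound in (ii). In a regular symmetric model, the barrier of mean velocity $1/2$ consists of orbits with $x(t+4\pi)=x(t)+2\pi$. Let $B_f(x_0)$ be the least action of paths from $(x_0,0)$ to $(x_0+2\pi,4\pi)$. An invariant graph solves the Hamilton–Jacobi equation, so its orbits minimize the action and $B_f$ is constant.

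Without control, write $x=x_0+t/2+y$. The potential becomes $2\varepsilon\cos(t/2)\cos(x_0+y)$, and the minimizer is $y=8\varepsilon\sin x_0\,(1-\cos(t/2))+O(\varepsilon^2)$. Hence

$$B_0(x_0)=\mathrm{const}-16\pi\varepsilon^2\sin^2x_0+O(\varepsilon^3).$$

Since $|B_f-B_0|\le4\pi\sup|f|$, we obtain $\sup|f|\ge2\varepsilon^2-O(\varepsilon^3)$. The theorem is proved.

Removing all the chaos thus costs the same order in the amplitude as building one barrier. In the symmetric model, the exact one-barrier control of [5] has half-range $4\varepsilon^2$. At $\varepsilon=0.045$, complete integrability is guaranteed with $|f|\le0.27\,\varepsilon$, so the mean square of the control is less than 8% of that of the wave potential. The approximate controlling wave of [2] has amplitude $0.09\,\varepsilon$. Our potentials also show, at arbitrarily large amplitude, that smooth integrability does not force a periodic potential to be a travelling wave. The question of polynomial integrals [12,13] is unaffected.

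The result is limited to two primary waves. At very large overlap the control is no longer small compared with them, and we do not know whether (2) is sharp there. The control is obtained from a fixed point theorem and in general contains infinitely many waves, on which no dispersion relation has been imposed. Approximating it with the modes available in a given device is a natural next step.
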